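\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\remarkend}{\hfill$\blacktriangleleft$}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the criteria for persistent hubs in CMJ branching
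processes with independent increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A growing tree has a \emph{persistent hub} if one node has maximal degree from
some time onwards. For Crump--Mode--Jagers branching processes with independent
waiting times between births, Iyer gave a criterion for the presence of such a
node and a criterion for its absence. We give a short proof of both, in their
full generality, from textbook facts about martingales. The main step attaches
a non-negative martingale, indexed by degree, to each individual. One maximal
inequality then shows that only finitely many individuals ever draw level with
the root. As an application, we remove a hypothesis from the corresponding
theorem for preferential attachment trees with random attachment functions.
\end{abstract}

\section{Introduction}

In a network that grows by reinforcement, the node of largest degree may be
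settled early, or may be replaced again and again by younger nodes. The
standard setting for this question is preferential attachment~\cite{BA}, in the
generalised form where a newcomer selects a node of degree $k$ with probability
proportional to $f(k)$. The affine case was analysed by M\'ori~\cite{Mori}.
Dereich and M\"orters~\cite{DM} showed, in a variant of the model, that the
relevant threshold is the convergence of $\sum_k f(k)^{-2}$. Persistence was
then proved for convex unbounded $f$ by Galashin~\cite{Gal}, and for a broad
class of functions by Banerjee and Bhamidi~\cite{BB}.

Preferential attachment trees are the genealogical trees of
\emph{Crump--Mode--Jagers} (CMJ) branching processes with exponential waiting
times~\cite{RTV}. Iyer~\cite[Theorem~2.3]{Iyer} obtained criteria for
persistence and non-persistence that allow general independent waiting times
and do not assume a Malthusian parameter. Lodewijks~\cite{Lod} has developed the
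ideas of that paper to cover vertex death and the $m$ largest degrees. More
recently, Iyer~\cite{IyerCounter}, adapting a construction of Galganov and
Ilienko~\cite{GI}, showed that $\sum_k f(k)^{-2}<\infty$ does not by itself
give a persistent hub.

The proof of persistence in~\cite{Iyer} first reduces the problem to finitely
many candidates, and then compares these in pairs. We keep this plan, but each
step in~\cite{Iyer} takes some work:
\begin{itemize}
\item The reduction counts the individuals that catch up with all of their
ancestors. The basic estimate needs the ancestor to have a head start of $K$
children. One therefore stops the process at the $K$th birth of the root and
covers the candidates by five sets, built from a random finite subtree and its
boundary.
\item The comparison of pairs rests on a characterisation of the atoms of
random series, imported from~\cite{IyerLead}. A second result from that paper,
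on oscillating series, is used for non-persistence.
\end{itemize}

\subsection{Overview of contributions and structure}

\begin{enumerate}
\item We reprove \cite[Theorem~2.3]{Iyer}, stated below as
Theorem~\ref{thm:main}. The time at which an individual reaches degree $k$ is
measured against a \emph{deterministic} scale, common to all individuals, rather
than against its ancestors. This gives each individual a martingale that
involves no competitor. The reduction to finitely many candidates becomes one
paragraph, with no stopping of the process and no decomposition of the tree.
\item The two results on random series are replaced by
Lemma~\ref{lem:race}, which is proved in full. In particular, ties need no
theory of atoms: symmetry and L\'evy's zero-one law dispose of them. For
non-persistence, a single rival suffices.
\item The argument needs less than the original hypothesis
(Proposition~\ref{prop:martingale}). In Theorem~\ref{thm:pa} we use this to
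remove the deterministic lower bound on the attachment function from
\cite[Theorem~2.10]{Iyer}.
\end{enumerate}

Several ingredients are borrowed. Lemma~\ref{lem:sum} is the usual first moment
computation for branching processes. It appears, with its application to
bounded degrees, in~\cite{Iyer}; see also \cite[Proposition~4.4]{IL}. The
conclusions of Lemma~\ref{lem:race} are known~\cite{IyerLead,Iyer}, and the
underlying dichotomy for atoms goes back to L\'evy~\cite{Levy}. Our martingale
is Wald's exponential martingale. The closest precedents for our use of it are
M\'ori's summation of moments of normalised degrees over all
nodes~\cite{Mori}, and \cite[Lemma~3.4]{Iyer}, where Doob's inequality is
applied to an exponential submartingale built from two competitors.

Section~\ref{sec:statements} describes the models and states the results.
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:aux}
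and~\ref{sec:mainproof}. Section~\ref{sec:extra} treats uniqueness and
preferential attachment, and is not needed for that theorem.

\section{The models and the results}\label{sec:statements}

The \emph{degree} of a node in a rooted tree means its number of children.

\begin{defn}
A node is a \emph{persistent hub} of an increasing sequence of trees if, for all
large $n$, it belongs to the $n$th tree and has maximal degree there. It is
\emph{unique} if no other node has this property.
\end{defn}

\subsection{CMJ processes and related results}

Individuals are the finite words $u\in\U:=\bigcup_{n\ge0}\N^n$. The empty word
$\varnothing$ is the root, and $uk$ is the $k$th child of $u$. Each individual
$u$ has a sequence $(X(ui))_{i\in\N}$ of non-negative \emph{waiting times}.
These sequences are independent copies of a sequence $(X_i)_{i\in\N}$, and
$(X_i')_{i\in\N}$ denotes a further independent copy. Birth times, the tree at
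time $t$, and the jump times are given by
\begin{gather*}
\B(\varnothing):=0,\qquad \B(uk):=\B(u)+\sum_{i=1}^kX(ui),\\
\T_t:=\{u\in\U\colon\B(u)\le t\},\qquad
\tau_n:=\inf\{t\ge0\colon|\T_t|\ge n\}.
\end{gather*}
Thus \emph{$u$ has degree at least $k$ in $\T_t$ exactly when $\B(uk)\le t$}.
We write
\[
S_k:=X_1+\dots+X_k,\qquad m_k(\lambda):=\E{e^{-\lambda S_k}}.
\]
The following standing assumption is that of~\cite{Iyer}.

\begin{assumption}\label{ass}
The $X_i$ are independent and almost surely finite, and
\[
\sum_{k=1}^\infty\Prob{S_k=0}=\sum_{k=1}^\infty\prod_{i=1}^k\Prob{X_i=0}<1.
\]
\end{assumption}

\begin{thm}[{Iyer \cite[Theorem~2.3]{Iyer}}]\label{thm:main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item\label{it:no} If $\sum_{i}(X_i-X_i')$ diverges almost surely, then
$(\T_{\tau_n})_{n\ge0}$ almost surely has no persistent hub.
\item\label{it:yes} If there are $\alpha>0$ and $K\in\N$ with
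\begin{equation}\label{eq:hyp}
\sum_{k=1}^\infty m_k(\alpha)<1\qquad\text{and}\qquad
\prod_{i=K+1}^\infty\E{e^{\alpha(X_i'-X_i)}}<\infty,
\end{equation}
then $(\T_{\tau_n})_{n\ge0}$ almost surely has a persistent hub.
\end{enumerate}
\end{thm}

For a given $\alpha>0$, put
\[
M_k:=\frac{e^{-\alpha S_k}}{m_k(\alpha)}
=\prod_{i=1}^k\frac{e^{-\alpha X_i}}{\E{e^{-\alpha X_i}}}.
\]
This is a positive martingale, so it has a finite limit $M_\infty\ge0$ almost
surely. The second condition in~\eqref{eq:hyp} serves only to make this limit
positive.

\begin{prop}\label{prop:martingale}
Let Assumption~\ref{ass} hold. Suppose that, for some $\alpha>0$, we have
$\sum_km_k(\alpha)<1$ and $M_\infty>0$ almost surely. Then:
\begin{enumerate}
\item\label{it:exist} Almost surely, $(\T_{\tau_n})_{n\ge0}$ has a persistent
hub.
\item\label{it:unique} If also $\sum_i\Prob{X_i\ne X_i'}=\infty$, or some $X_j$
has no atoms, then this hub is almost surely unique.
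\end{enumerate}
\end{prop}

\begin{rmq}
Item~\ref{it:unique} contains the second uniqueness criterion of
\cite[Theorem~2.8]{Iyer}, without the requirement that
$\sum_i\Prob{X_i>\eps}<\infty$ for all $\eps>0$. We do not revisit the first
criterion of that theorem, or the separate result on superlinear attachment in
\cite[Theorem~2.16]{Iyer}.\remarkend
\end{rmq}

\subsection{Preferential attachment trees and related results}

Let $F(0),F(1),\dots$ be independent random variables in $(0,\infty)$, and give
every node $v$ its own independent copy $F_v$ of this sequence. The tree
$\mathcal T_0$ is a single node. To form $\mathcal T_{n+1}$, choose a node $v$
of $\mathcal T_n$ with probability proportional to $F_v$ evaluated at the
current degree of $v$, and give it a new child.

\begin{thm}\label{thm:pa}
The sequence $(\mathcal T_n)_{n\ge0}$ has the following properties.
\begin{enumerate}
\item\label{it:pano} If $\sum_jF(j)^{-2}=\infty$ almost surely, there is almost
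surely no persistent hub.
\item\label{it:payes} If $\sum_jF(j)^{-2}<\infty$ almost surely and, for some
$\lambda>0$,
\begin{equation}\label{eq:laplace}
\sum_{i=0}^\infty\prod_{j=0}^i\E{\frac{F(j)}{F(j)+\lambda}}<\infty,
\end{equation}
there is almost surely a unique persistent hub.
\end{enumerate}
\end{thm}

\begin{rmq}
In \cite[Theorem~2.10]{Iyer}, Item~\ref{it:payes} is proved when $F(j)\ge x_j$
almost surely, for positive constants with $\sum_jx_j^{-2}<\infty$. That
excludes, for instance, the case where $F(j)$ equals $1$ with probability
$2^{-j-1}$ and $j+1$ otherwise, which Theorem~\ref{thm:pa} covers with
$\lambda=2$. By~\cite{IyerCounter}, condition~\eqref{eq:laplace} cannot simply
be deleted.\remarkend
\end{rmq}

\section{Proofs}

Besides martingale convergence, Fatou's lemma, the Borel--Cantelli lemmas and
Kolmogorov's zero-one law, the proof of Theorem~\ref{thm:main} uses two textbook
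results (see \cite[Chapter~4]{Durrett}).
\begin{itemize}
\item \emph{Ville's maximal inequality.} A non-negative martingale
$(W_k)_{k\ge0}$ satisfies $\Prob{\sup_kW_k\ge\eps}\le\E{W_0}/\eps$ for every
$\eps>0$.
\item \emph{L\'evy's zero-one law.} If $(\mathcal G_k)$ is a filtration and
$A\in\sigma(\bigcup_k\mathcal G_k)$, then
$\Prob{A\mid\mathcal G_k}\to\mathbf 1_A$ almost surely.
\end{itemize}
We discard the null event that some waiting time is infinite, so that
$\tau_n\le\B(n)<\infty$. A finite tree $\T_t$ stays unchanged for a positive
time after $t$, since each of its finitely many members has its next child
strictly after $t$. Consequently,
\begin{equation}\label{eq:jumps}
|\T_{\tau_n}|\ge n,\qquad\text{and}\qquad
\T_t=\T_{\tau_n}\ \text{ whenever }|\T_t|=n<\infty.
\end{equation}

\subsection{Two auxiliary lemmata}\label{sec:aux}

For $d\in\N\cup\{\infty\}$, let $\U_d$ be the set of words with all letters at
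most $d$. In particular, $\U_\infty=\U$.

\begin{lem}\label{lem:sum}
If $\lambda>0$ and $\rho:=\sum_{k=1}^dm_k(\lambda)<1$, then
$\sum_{u\in\U_d}\E{e^{-\lambda\B(u)}}<\infty$. Moreover, almost surely,
$\T_t\cap\U_d$ is finite for every $t<\infty$.
\end{lem}

\begin{proof}
The birth time of $u=u_1\cdots u_n$ is a sum of independent copies of
$S_{u_1},\dots,S_{u_n}$, so
$\E{e^{-\lambda\B(u)}}=m_{u_1}(\lambda)\cdots m_{u_n}(\lambda)$. Summing over
$u\in\U_d$ gives $\sum_{n\ge0}\rho^n<\infty$. For the last claim, use
$|\T_t\cap\U_d|\le e^{\lambda t}\sum_{u\in\U_d}e^{-\lambda\B(u)}$.
\end{proof}

The second lemma describes which of two individuals reaches degree $k$ first.

\begin{lem}\label{lem:race}
Fix distinct $u,v\in\U$, and let $\Delta_k:=\B(uk)-\B(vk)$.
\begin{enumerate}
\item\label{it:osc} If $\sum_i(X_i-X_i')$ diverges almost surely, then
$\sup_k\Delta_k=\infty$ almost surely.
\item\label{it:sign} If $\sum_i(X_i-X_i')$ converges almost surely, then
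$\operatorname{sgn}\Delta_k\in\{-1,0,1\}$ is almost surely eventually constant.
\end{enumerate}
\end{lem}

\begin{proof}
The variables $Y_i:=X(ui)-X(vi)$ are independent and symmetric, and $Y_i$ has
the law of $X_i-X_i'$. With $D_k:=Y_1+\dots+Y_k$, we have
$\Delta_k=\B(u)-\B(v)+D_k$.

For Item~\ref{it:osc}, note that $\{\sup_kD_k=\infty\}$ and
$\{\inf_kD_k=-\infty\}$ are tail events of equal probability. So, if the claim
fails, $(D_k)$ is almost surely bounded. For $c\in\N$, let
$\sigma:=\inf\{k\colon|D_k|>c\}$. By symmetry,
$\sum_{i\le k\wedge\sigma}Y_i\mathbf 1_{\{|Y_i|\le2c\}}$ is a martingale. It
equals $D_k$ for $k<\sigma$, and hence is bounded by $3c$. Thus $D_k$ converges
almost surely on $\{\sigma=\infty\}$. As $c$ is arbitrary, $D_k$ converges
almost surely, a contradiction.

For Item~\ref{it:sign}, the limit $\Delta_\infty$ exists almost surely, and the
claim is clear outside $A:=\{\Delta_\infty=0\}$. Let $\mathcal G_k$ be generated
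by the $X(wi)$ with $w\in\U$ and $i\le k$. Once $k$ exceeds every letter of $u$
and $v$, the variable $\Delta_k$ is $\mathcal G_k$-measurable, while
$\Delta_\infty-\Delta_k$ is symmetric and independent of $\mathcal G_k$. A
symmetric variable takes a given non-zero value with probability at most $1/2$,
so
\[
\Prob{A\mid\mathcal G_k}\le1/2\qquad\text{on }\{\Delta_k\ne0\}.
\]
By L\'evy's zero-one law, the left side tends to $1$ almost surely on $A$.
Hence, almost surely on $A$, we have $\Delta_k=0$ for all large $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

\subsubsection{Proof of Item~\ref{it:no} of Theorem~\ref{thm:main}}

\begin{proof}
For finite $d$, Assumption~\ref{ass} gives
$\lim_{\lambda\to\infty}\sum_{k\le d}m_k(\lambda)=\sum_{k\le d}\Prob{S_k=0}<1$.
So, by Lemmas~\ref{lem:sum} and~\ref{lem:race}, almost surely:
\begin{enumerate}
\item[(I)] $\T_t\cap\U_d$ is finite for all finite $t$ and $d$;
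\item[(II)] for all $u\ne v$, we have $\B(vk)<\B(uk)$ for infinitely many $k$.
\end{enumerate}
Fix such an outcome, and suppose that $u$ is a persistent hub.

If some child $ud$ belongs to none of the trees $\T_{\tau_n}$, then
$\tau_n<\B(ud)$ for all $n$. For large $n$, all degrees in $\T_{\tau_n}$ are at
most that of $u$, hence less than $d$. Therefore
$\T_{\tau_n}\subseteq\T_{\B(ud)}\cap\U_d$. Since $|\T_{\tau_n}|\ge n$, this
contradicts~(I).

Otherwise, every $\B(uk)$ is at most some $\tau_N$. Fix $v\ne u$, take $k$ as
in~(II), and put $t:=\B(vk)$. As $t<\B(uk)\le\tau_N$, the size $n:=|\T_t|$ is
finite, and $\T_t=\T_{\tau_n}$ by~\eqref{eq:jumps}. In this tree $v$ has at
least $k$ children and $u$ does not. Since $n\ge k$ and $k$ can be arbitrarily
large, $u$ is not a persistent hub.
\end{proof}

\subsubsection{Proof of Item~\ref{it:yes} of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Item~\ref{it:exist} of Proposition~\ref{prop:martingale}]
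For $u\in\U$, define
\[
W_0(u):=e^{-\alpha\B(u)},\qquad
W_k(u):=\frac{e^{-\alpha\B(uk)}}{m_k(\alpha)}\quad(k\ge1).
\]
The waiting times $(X(ui))_{i\in\N}$ are independent of $\B(u)$. So
$(W_k(u))_{k\ge0}$ is $W_0(u)$ times an independent copy of $(M_k)_{k\ge0}$,
and is a positive martingale. By Ville's inequality and Lemma~\ref{lem:sum},
\begin{equation}\label{eq:key}
\sum_{u\in\U}\Prob{\sup_kW_k(u)\ge\eps}
\le\frac1\eps\sum_{u\in\U}\E{e^{-\alpha\B(u)}}<\infty.
\end{equation}
By Borel--Cantelli, applied with $\eps=1,\frac12,\frac13,\dots$, almost surely
\emph{every} positive level is reached by only finitely many of these
martingales. The level $\inf_kW_k(\varnothing)$ is almost surely positive,
because the $W_k(\varnothing)$ are positive and have a positive limit. As
$\B(uk)\le\B(k)$ is equivalent to $W_k(u)\ge W_k(\varnothing)$, the set
\[
\mathcal P:=\{u\in\U\colon\B(uk)\le\B(k)\text{ for some }k\in\N\}
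\]
is almost surely finite. It contains the root.

Next, let $M_k'$ be defined from $(X_i')$ in the same way as $M_k$. Then
\[
\sum_{i=1}^k(X_i-X_i')=\frac1\alpha\log\frac{M_k'}{M_k}
\]
converges almost surely. Apply Item~\ref{it:sign} of Lemma~\ref{lem:race} to all
of the countably many pairs in $\U$. Almost surely, there is then a $k_0$ such
that the relative order of the numbers $\B(uk)$, $u\in\mathcal P$, is the same
for all $k\ge k_0$. Choose $h\in\mathcal P$ that is minimal in this order. For
$v\notin\mathcal P$ and $k\ge k_0$ we also have $\B(hk)\le\B(k)<\B(vk)$, so
\[
\B(hk)\le\B(vk)\qquad\text{for all }v\in\U\text{ and }k\ge k_0.
\]
At any time $t\ge\B(hk_0)$, therefore, $h$ has at least $k_0$ children, and it
has at least $k>k_0$ children if anybody does. That is, $h$ has maximal degree
in $\T_t$. Finally, all $\T_t$ are finite by Lemma~\ref{lem:sum}, so
$\tau_n\to\infty$ by~\eqref{eq:jumps}, and $h$ is a persistent hub.
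\end{proof}

\begin{proof}[Proof of Item~\ref{it:yes} of Theorem~\ref{thm:main}]
For $k>K$, independence gives
\[
\E{\frac{M_K}{M_k}}=\prod_{i=K+1}^k\E{e^{\alpha X_i}}\E{e^{-\alpha X_i}}
=\prod_{i=K+1}^k\E{e^{\alpha(X_i'-X_i)}}.
\]
By~\eqref{eq:hyp} and Fatou's lemma, $\E{M_K/M_\infty}<\infty$. Since $M_K>0$,
we have $M_\infty>0$ almost surely, and the result just proved applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proofs of uniqueness and of Theorem~\ref{thm:pa}}\label{sec:extra}

\begin{proof}[Proof of Item~\ref{it:unique} of Proposition~\ref{prop:martingale}]
Almost surely all $\T_t$ are finite, so $\B(uk)\to\infty$ as $k\to\infty$ for
each $u$. By~\eqref{eq:jumps}, two persistent hubs $u\ne v$ have equal degrees
in $\T_t$ for all large $t$. Hence $\B(uk)=\B(vk)$ for all large $k$. It remains
to see that this event is null for each fixed pair $u\ne v$.

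The event forces $X(uk)=X(vk)$ for all large $k$. If
$\sum_i\Prob{X_i\ne X_i'}=\infty$, the second Borel--Cantelli lemma rules this
out. If instead $X_j$ has no atoms, label the pair so that $v$ is not an
ancestor of $u$. For $k\ge j$, the difference $\B(vk)-\B(uk)$ is then $X(vj)$
plus an independent variable, and so is almost surely non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pa}]
Let $X_{j+1}$ be exponential with rate $F(j)$, conditionally on $F(j)$ and
independently over $j\ge0$. Assumption~\ref{ass} holds. By the standard
embedding in continuous time (\cite{RTV}; for random rates, see
\cite[Section~3.3]{Iyer}), the sequences $(\T_{\tau_{n+1}})_{n\ge0}$ and
$(\mathcal T_n)_{n\ge0}$ have the same law up to relabelling.

Put $a_j:=\E{F(j)^{-2}\wedge1}$. We use two consequences of Kolmogorov's three
series theorem. First, $\sum_jF(j)^{-2}<\infty$ almost surely if and only if
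$\sum_ja_j<\infty$. Second, if $\sum_i(X_i-X_i')$ converges almost surely, then
$\sum_i\E{(X_i-X_i')^2\wedge1}<\infty$.

For Item~\ref{it:pano}, condition on $F(j)$ and $X_{j+1}'$. The conditional
density of $X_{j+1}$ is at most $F(j)$, so
$|X_{j+1}-X_{j+1}'|\ge1/(4F(j))$ with conditional probability at least $1/2$.
Thus
\[
\E{(X_{j+1}-X_{j+1}')^2\wedge1}\ge a_j/32.
\]
Since $\sum_ja_j=\infty$, Kolmogorov's zero-one law shows that
$\sum_i(X_i-X_i')$ diverges almost surely. Now apply Item~\ref{it:no} of
Theorem~\ref{thm:main}.

For Item~\ref{it:payes}, the series in~\eqref{eq:laplace} is
$\sum_km_k(\lambda)$. By dominated convergence, $\sum_km_k(\alpha)<1$ for some
$\alpha\ge\lambda$. The variables
$\xi_j:=1-e^{-\alpha X_{j+1}}\le1\wedge\alpha X_{j+1}$ satisfy
\[
\E{\xi_j^2}\le\E{1\wedge2\alpha^2F(j)^{-2}}\le(1+2\alpha^2)a_j.
\]
So $\sum_j\Var\xi_j<\infty$ and $\E{\xi_j}\to0$, and consequently
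\[
\sup_k\E{M_k^2}
=\prod_{j=0}^\infty\left(1+\frac{\Var\xi_j}{(1-\E{\xi_j})^2}\right)<\infty.
\]
It follows that $\E{M_\infty}=1$. The tail event $\{M_\infty>0\}$ therefore has
probability one. As $X_1$ has no atoms, Proposition~\ref{prop:martingale} gives
a unique persistent hub.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} S.~Banerjee and S.~Bhamidi.
Persistence of hubs in growing random networks.
\emph{Probab. Theory Related Fields}, 180:891--953, 2021.

\bibitem{BA} A.-L.~Barab\'asi and R.~Albert.
Emergence of scaling in random networks.
\emph{Science}, 286:509--512, 1999.

\bibitem{DM} S.~Dereich and P.~M\"orters.
Random networks with sublinear preferential attachment: degree evolutions.
\emph{Electron. J. Probab.}, 14:1222--1267, 2009.

\bibitem{Durrett} R.~Durrett.
\emph{Probability: Theory and Examples}.
Cambridge University Press, fifth edition, 2019.

\bibitem{Gal} P.~Galashin.
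Existence of a persistent hub in the convex preferential attachment model.
\emph{Probab. Math. Statist.}, 36:59--74, 2016.

\bibitem{GI} O.~Galganov and A.~Ilienko.
Explosion and non-explosion in pure birth Crump--Mode--Jagers branching
processes. arXiv:2601.06850, 2026.

\bibitem{IyerLead} T.~Iyer.
Fixation of leadership in non-Markovian growth processes.
arXiv:2408.11516, 2024.

\bibitem{Iyer} T.~Iyer.
Persistent hubs in CMJ branching processes with independent increments and
preferential attachment trees. arXiv:2410.24170, 2024.

\bibitem{IyerCounter} T.~Iyer.
A counter-example to persistence in generalised preferential attachment trees.
arXiv:2604.15007, 2026.

\bibitem{IL} T.~Iyer and B.~Lodewijks.
On the structure of genealogical trees associated with explosive
Crump--Mode--Jagers branching processes. arXiv:2311.14664, 2023.

\bibitem{Levy} P.~L\'evy.
Sur les s\'eries dont les termes sont des variables \'eventuelles
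ind\'ependantes. \emph{Studia Math.}, 3:119--155, 1931.

\bibitem{Lod} B.~Lodewijks.
Preferential attachment trees with vertex death: persistence of the maximum
degree. arXiv:2505.06187, 2025.

\bibitem{Mori} T.~F.~M\'ori.
The maximum degree of the Barab\'asi--Albert random tree.
\emph{Combin. Probab. Comput.}, 14:339--348, 2005.

\bibitem{RTV} A.~Rudas, B.~T\'oth, and B.~Valk\'o.
Random trees and general branching processes.
\emph{Random Structures Algorithms}, 31:186--202, 2007.

\end{thebibliography}

\end{document}
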